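# Breaking public channel cryptography based on synchronization of neural networks and chaotic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Key exchange by mutual learning is considered secure because known attacks succeed with a probability $\exp(-yL)$, where $L$ is the depth of the weights. Chaotic maps have been reported to increase $y$. We construct a passive attack which runs in polynomial time. For large networks we prove that its success probability is arbitrarily close to one whenever the partners approach each other on the time scale $L^2$. This holds for any number of hidden units and for all couplings at which the increase was reported, so the best attack has $y=0$. For the standard networks with two or three hidden units we also prove the premise about the partners.

---

Two neural networks which learn from each other's outputs can reach identical weights, and these can serve as a secret key [1]. The partners A and B need a time $t_{sync}\propto L^2\ln N$, where $N$ is the number of weights per hidden unit. An attacker E who only listens can break the protocol for small $L$ [2], but in simulations the success probability of the flipping attack decays like $\exp(-yL)$ [3]. Success is usually defined as having 98% of the weights right by the end of the exchange [3,7].

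Chaotic maps can synchronize as well, if a common signal drives them. Mislovaty, Klein, Kanter and Kinzel [4] placed a logistic map behind each hidden unit. They found numerically that $y$ grows from 0.169 to 0.834 as the coupling $\beta$ is lowered from 1 to 0.45, and suggested that it may diverge near $\beta\approx0.35$.

Stronger attacks have been tried since. The majority attack showed a success rate which does not decay [5], but this was later traced to one particular learning rule. Otherwise the exponential law was recovered for both the majority and the genetic attack [6,7]. The accepted explanation is that the overlap of a listener is trapped at a fixed point below one [8]. Whether a polynomial attack exists was left open in [7]. Seoane and Ruttor, who broke a binary variant numerically, expected the exponential law to hold for probabilistic attacks too [9].

In this Letter we give a polynomial attack and prove that it succeeds, with or without chaotic maps. It has two stages. First, E trains an ensemble whose members are statistically interchangeable with the partners. Once she is close to A, she uses later output bits to correct her earlier guesses of the hidden units. This determines the exponent $y$ of the best attack and reverses the conclusion of [4].

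Each partner has a parity machine with $K\ge2$ hidden units. The initial weights are independent and uniform in $\{-L,\dots,L\}$, and the public inputs $x_{kj}(t)=\pm1$ are independent and uniform. The local fields are

$$h_k(t)=\frac{w_k(t)\cdot x_k(t)}{\sqrt{NQ}},\qquad Q=\frac{L(L+1)}3 .\tag{1}$$

In the variable $z=2s-1\in[-1,1]$ the logistic maps of [4] read

$$z_k(t+1)=f(z_k(t))+\beta\chi(h_k(t)),\qquad f(z)=(1-\beta)\left[\tfrac\lambda2(1-z^2)-1\right],\tag{2}$$

with $\lambda=3.95$ and $0.45\le\beta\le1$. The function $\chi$ maps the field onto $(-1,1)$. We take it odd, increasing and Lipschitz, with $|\chi(h)|\le|h|/1.99$, and such that $\chi(h)$ has a bounded density for standard Gaussian $h$. This includes $\tanh(h/2)$ and functions arbitrarily close to the clipped field of [4], with its running normalization replaced by the mean value.

The hidden bits are $\sigma_k(t)=\mathrm{sign}(z_k(t+1)-z_0)$, where $z_0$ is the stationary median of $z$ and $\mathrm{sign}\,0=-1$. The partners publish $\tau=\prod_k\sigma_k$ and learn by

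$$w_k(t+1)=w_k(t)+u_k(t)x_k(t),\qquad u_k=\iota\,\Theta(\sigma_k\tau),\tag{3}$$

with weights clipped at $\pm L$. The public factor $\iota$ is zero if $\tau^A\ne\tau^B$. Otherwise it is $-\tau$, $\tau$ or $1$, which covers the three usual learning rules. For $\beta=1$ this is the standard protocol.

We let $L\to\infty$ with $N=\lceil L^\gamma\rceil$ for a fixed $\gamma\ge5$, and follow the process up to the time $T=\lceil L^2\ln^2L\rceil\gg L^2\ln N$. Positive constants $C,c$ depend only on $K,\beta,\chi$ unless stated otherwise, and $\|\cdot\|$ is the root mean square.

We first show that the maps synchronize. Let $z$ be driven by standard Gaussians $h(t)$, each independent of the past, and let $z'$ be driven by any nonanticipating signal $h'$. Then

$$\|z(t)-z'(t)\|\le Ce^{-ct}+C\sum_{s<t}e^{-c(t-s)}\|h(s)-h'(s)\|.\tag{4}$$

To prove this, put $\mu=\lambda(1-\beta)$ and $m=0.975-1.975z^2$, so that $f=(1-\beta)m$ and $f'=-\mu z$. Let $z_+,m_+$ be the values one step later, and define $(\mathcal TU)(m)=\mu^2\,\mathbb E[z_+^2U(m_+)]$. Then $\mathcal T1\le0.247+\lambda^2(1-\beta)^4m^2$, which is below 0.89 for $\beta\ge0.55$.

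For $0.45\le\beta\le0.55$ we have $\mathcal T1\le0.247+1.43m^2$, and we use $z^2m^2\le0.07+4.9(|z|-0.81)_+$. The function $\mathbb E(|z_+|-0.81)_+$ is even and convex in $m$ and vanishes for $|m|\le1/2$. At $m=1$ it is at most $\mathbb E(0.45h/1.99-0.26)_+<0.0141$, so it is everywhere at most $0.0141m^2$. Hence $\mathcal Tm^2\le0.331(1+m^2)$, and $U=1+2.2m^2$ obeys $\mathcal TU\le0.99U$.

In both cases $\|\partial z(t)/\partial z(0)\|\le Ce^{-ct}$, uniformly in $z(0)$. Integrating over $z(0)$ and replacing $h$ by $h'$ one step at a time gives (4). In particular, there is a unique stationary law.

Let $\Phi$ and $\phi$ be the Gaussian distribution function and density, and let $p(z)$ be the probability of $\sigma=-1$ in state $z$ under a Gaussian field. Then $\sigma$ is the sign of the *margin* $r=\Phi(h)-p(z)$. The function $p$ is Lipschitz, and $I(z)=\phi(\Phi^{-1}(p(z)))=\frac12\mathbb E[\sigma h]$ is Hölder continuous with exponent $1/2$.

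The stationary mean of $I$ is positive. Otherwise $p$ would take exactly the values 0 and 1 on the support of the stationary law, and the image of the support under $f$ would have a gap of length $2\beta$. The support contains an interval of length $2\beta$, whose image has length at least $\mu\beta^2/2$. As the range of $f$ has length $\mu/2$, this requires $\mu(1-\beta^2)\ge4\beta$, which is false for $\beta\ge0.45$.

Next we consider the weights, which are random walks between reflecting walls [10]. Fix two *histories* $u(t),u'(t)\in\{0,\iota(t)\}$, and call a nonzero step a *move*. Let $a,b$ be single weights which follow these histories with common random signs $x(t)$, from independent uniform starting points. Each of them stays uniform. We need four facts.

First, summing over the uniform position at time $s$ gives $\mathbb E[a(t)x(s)]=u(s)S(n)$, where $n$ is the number of later moves. Here $(2L+1)S(n)$ is the expected number of pairs of neighboring starting points which have not merged after $n$ moves. Each pair is a simple walk killed on leaving $2L$ sites, so

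$$1\ge S(n)\ge1-\frac{C\sqrt{n+1}}L,\qquad\sum_nS(n)=2Q,\qquad\sum_nS(n)^2\ge\Big(\frac{768}{\pi^6}-o(1)\Big)Q.\tag{5}$$

The middle relation is the gambler's ruin time. For the last, expand $S(n)=\sum_ic_i\Lambda_i^n$ with $c_i\ge0$. In $\sum_{ij}c_ic_j/(1-\Lambda_i\Lambda_j)$ keep only the slowest mode, which has weight $8/\pi^2+o(1)$ and eigenvalue $\Lambda=\cos\frac\pi{2L+1}$.

Second, clipping only shrinks a difference. If two walkers start together and their histories differ in $F$ steps, then $|a-b|\le\max_s|\sum_{s\le s'<t}(u-u')x(s')|$. Under common moves they have merged once the unclipped walk has range $2L$. With Doob's inequality we get

$$\|a-b\|\le2\sqrt F,\qquad\text{and }n\text{ common moves multiply }\|a-b\|\text{ by at most }Ce^{-cn/L^2}.\tag{6}$$

Third, let $\Omega=|\sin\frac{\pi a}{2L+1}-\sin\frac{\pi b}{2L+1}|$, which is at least $c/L^2$ if $a\ne b$. A common move preserves the order of the walkers and multiplies the mean of $\Omega$ by exactly $\Lambda$. Initially, and after any step in which only one walker moves, $\mathbb E\Omega\ge c/L$. So if $a$ makes $n$ moves in total, and the histories end with $n'$ common moves,

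$$c\Lambda^n/L\le P(a\ne b)\le CL^2\Lambda^{n'}.\tag{7}$$

Fourth, consider the overlap $R=\mathbb E[ab]/Q$. After absorbing $\iota$ into $x$, both walkers are increasing functions of the signs, so $R\ge0$ by Harris' inequality. Divide time into blocks of length $\ell=\lceil L^{1/4}\rceil$, and let the vector $\mathbf n$ count the four possible values of $(|u|,|u'|)$ in a block. For two pairs of histories,

$$|R-\tilde R|\le\frac C{L^2}\sum_{\rm blocks}|\mathbf n-\tilde{\mathbf n}|+\frac{Ct\ell^2}{L^3}.\tag{8}$$

To see this, fix all signs outside one step or block. Inserting it shifts the final positions by $\delta a,\delta b$ and their product by $b\,\delta a+a\,\delta b+\delta a\,\delta b$. A final position is a clipped linear function of the present one. For a single step, $\delta a$ therefore averages to zero unless the walker is at one of two kinks, which has probability $O(1/L)$. Hence one step changes $\mathbb E[ab]$ by $O(1)$. Permuting a block leaves the means of $\delta a$ and $\delta b$ unchanged. It affects $\delta a\,\delta b=O(\ell^2)$ only if a walker starts within $\ell$ of a wall. This proves (8).

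The real histories depend on the inputs, but there are at most $9^T$ pairs of them, and for a fixed pair the $N$ coordinates are independent. We apply Hoeffding's and Bernstein's inequalities with a union bound. With probability $1-o(1)$, for all histories, all $s<t\le T$ and all networks used below,

$$\begin{aligned}\frac{w\cdot w'}{NQ}&=R+O(\sqrt{T/N}),&\frac{|w|^2}{NQ}&=1+O(\sqrt{T/N}),\\ \frac{|w-w'|^2}{NQ}&\le\frac{2\|a-b\|^2}Q+O(T/N),&\frac{w(t)\cdot x(s)}N&=u(s)S(n)+O(L\sqrt{T/N}).\end{aligned}\tag{9}$$

Likewise, the fraction of unequal weights is within a factor two of $P(a\ne b)$, up to $O(T/N)$. We stop all processes when one of these bounds first fails. The bounds at time $t$ involve only earlier inputs, so $x(t)$ stays independent of the past.

Given the past, the fields are nearly Gaussian. A sum of $n$ random signs can be coupled to $\sqrt n\,\omega$, with $\omega$ standard Gaussian, so that they differ by at most $2+\omega^2/4$ [11]. Apply this to each of the $O(L^2)$ groups of coordinates on which $(w_j,w'_j)$ is constant. The errors are independent and centered. Thus $h,h'$ differ from jointly Gaussian unit fields $\hat h,\hat h'$, with the same correlation $\rho$, by $O(L^{-3/2}\ln L)$ in every moment norm. The error exceeds $\nu=L^{-5/4}$ with probability $O(L^{-10})$. A third vector with real entries in $[-L,L]$ can be included by rounding it, with root mean square error $O(1/L)$.

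Now let $D\ge|w-w'|/\sqrt{NQ}+|z-z'|+\nu$, and write $\hat h=\rho\hat h'+\sqrt{1-\rho^2}\,\omega$. Since $|\Phi(\rho\hat h')-\Phi(\hat h')|\le C(1-\rho)$, the margins obey $|r-r'|\le e:=CD(1+|\omega|)$ outside the exceptional event. Moreover, $r'+p(z')$ is within $\nu$ of the uniform variable $\Phi(\hat h')$, which is independent of $e$. Therefore

$$P(\sigma\ne\sigma')\le P(|r'|\le e)+O(L^{-10})\le CD.\tag{10}$$

How fast do the partners synchronize? Let $n_k(t)$ be the number of moves made by unit $k$ of A. The lower bound in (7), applied to the fraction of unequal weights, shows that synchronization before time $T$ requires

$$\Lambda^{n_k(t_{sync})}\le L^4/N\quad\text{for all }k,\qquad\text{so that}\quad t_{sync}\ge cL^2\ln N.\tag{11}$$

In the other direction, let $P_{AB}(\delta,\theta)$ be the probability that all $K$ overlaps of A and B exceed $1-\delta$ at time $\lfloor\theta L^2\rfloor$. The protocol is designed to work in the regime

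$$\lim_{\theta\to\infty}\liminf_{L\to\infty}P_{AB}(\delta,\theta)=1\qquad\text{for every }\delta>0,\tag{12}$$

where the overlap drifts to one on the time scale $L^2$ [4,8]. We prove (12) for $\beta=1$ and $K=2,3$.

Suppose that all overlaps are at least $\rho=\cos\pi\epsilon\ge0$ during an interval of length $\theta'L^2$. Within a block the fields are independent Gaussian pairs up to errors $O(\ell/L)$. So, with high probability, the block counts deviate from their Gaussian expectations by $o(L^2)$ in total. Each pair of hidden bits disagrees independently with probability at most $\epsilon$, and learning needs an even number of disagreements. As in [8], a unit of A then moves in at least a quarter of the steps. Moves of A alone and of B alone are equally frequent, and each makes up at most a fraction $v=2\epsilon^2/(1-2\epsilon+4\epsilon^2)\le\frac12$ of that partner's moves.

By (8) we may join each lone move of A with one of B, forming a simultaneous move with independent signs. We may also draw the common moves afresh, independently and with probabilities at least $1-v$. Expand the final position, averaged over its starting point, as $\sum_J\hat a_J\prod_{s\in J}x(s)$. Then

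$$R\ge Q^{-1}\sum_J\hat a_J^2\,(1-v)^{|J|}-o(1),$$

where $J$ runs over the sets of moves in the interval.

By (6) the weights $\hat a_J^2/Q$ have a total which tends to one with $\theta'$. By (5), more than $3/4$ lies on $|J|=1$. The discrete derivative of the position with respect to one sign lies in $[0,1]$ and has mean $S(n)$, so $\sum|J|\hat a_J^2\le\sum S(n)=2Q$. Set aside weight $3/4$ on $|J|=1$ and apply Jensen's inequality to the rest. Up to an error which vanishes for large $\theta'$ and $L$, this gives

$$R\ge\Psi(\rho):=\frac{3(1-v)+(1-v)^5}4\ge1-\frac{2v}{1+1.2v}=1-\frac{4\epsilon^2}{1-2\epsilon+6.4\epsilon^2}.\tag{13}$$

On the other hand, $1-\rho\ge\epsilon^2(4.93-4.06\epsilon^2)$. The product $(1-2\epsilon+6.4\epsilon^2)(4.93-4.06\epsilon^2)$ exceeds 4 on $[0,\frac12]$: divide the interval at 0.21, 0.26 and 0.36, and multiply the minima of the two factors on each piece. Thus $\Psi(\rho)>\rho$ on $[0,1)$. Starting from $R\ge0$, finitely many iterations pass $1-\delta$, which proves (12).

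We now describe the attack, for general $K$ and $\beta$. It has two small parameters, $\delta$ and $\eta$.

In the *first stage* E keeps $L$ networks with independent random initial weights. At the start of each block she computes their mean weights $\bar w_k$ and $q=\min_k|\bar w_k|^2/(NQ)$. During the block she uses the fields $g_k(t)=\sqrt q\,\bar w_k\cdot x_k(t)/|\bar w_k|$, or zero if $q=0$.

A *trial* runs the $K$ maps from $z=0$ over the last $n_0=\lceil\ln L\rceil$ steps, or from the start of the block if that is nearer. It feeds them the fields $g_k+\sqrt{1-q}\,\omega$, with fresh Gaussians $\omega$, and returns the final hidden bits. Whenever $\tau^A=\tau^B$, each network makes up to $L$ trials of its own. It learns by (3) from the first trial with parity $\tau^A$, if there is one. The stage ends at the first block start $t_1$ with $q>1-2\delta$.

In the *second stage* E keeps only her first network, with its own maps and hidden bits $\sigma^E_k$. If its parity differs from $\tau^A$, she flips the bit with the smallest $|r_k|$ before learning. These steps are provisional. Time is divided into epochs of length $M=\lceil\eta L^2\rceil$. After epoch $i+1$ she replaces each step $u_k^E(s)$ of epoch $i$ by the element of $\{0,\iota(s)\}$ nearest to

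$$u_k^E(s)+\sqrt Q\;\frac{\sum_tY_k(t)\,\zeta_k(s,t)}{\sum_tI(z_k^E(t))},\qquad Y_k=\frac12\Big(\tau^A\prod_{l\ne k}\sigma_l^E-\sigma_k^E\Big),\quad\zeta_k=\frac{x_k(s)\cdot x_k(t)}{\sqrt N}.\tag{14}$$

The sums run over epoch $i+1$, and $Y_k$ uses the bits before flipping. She then recomputes her weights, but not her maps, from the revised history. A step costs $O(NL)$ operations in the first stage and $O(N)$ in the second.

The flipping rule is due to Klimov, Mityagin and Shamir [2]. The first stage is related to their probabilistic attack and to the ensembles of [5]. It is motivated by the known fact that the partners are independent given the public record, which lets an attacker with unlimited computing power imitate them [12]. The new elements are the efficient imitation, the revision (14) and the proof.

The main result of this Letter is the following. *There are $\eta>0$ and $C$, depending only on $K,\beta,\chi$, such that for all $\theta>0$, $0<\delta<1/4$ and $\gamma\ge5$, with probability at least*

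$$P_{AB}(\delta,\theta)-C\delta-o(1),\tag{15}$$

*the following hold up to time $T$:*

*(i) From time $CL^2\ln L$ on, E reproduces every learning step of A.*

*(ii) At time $t_{sync}$, at most $L^C$ of her $KN$ weights differ from those of A.*

*(iii) From time $\min(t_{sync}+CL^2\ln L,\ CL^2\ln N)$ on, all her weights equal those of A.*

We begin the proof with the first stage, where constants may also depend on $\delta$ and $\theta$. Consider an *ideal block*. In it the $g_k(t)$ are independent Gaussians of variance $q$, the bits of A and B are produced like trials, each from its own noise sequence, and the number of E's trials is unlimited. Given $g$ and $\tau^A=\tau^B=\tau$, the hidden bits of A, B and all networks of E are then independent samples of one law. So $(|u_k|,|u'_k|)$ has the same distribution for every pair of networks and every $k$. Steps more than $n_0$ apart are independent, so the counts of any two pairs differ by $O(\sqrt{n_0\ell})$ in the mean.

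In a real block, freeze $w^A$ and $w^B$ at its start. This changes their fields by $O(\ell/L)$ in root mean square. Let $\Gamma$ be the largest deviation from $q$ of the three covariances among $\hat h_k^A,\hat h_k^B,g_k$, over all $k$. We couple the Gaussian version of this triple to the ideal one through their Cholesky factors, in this order.

Since $q\le1-2\delta$, all entries of the factors except the last differ by $O(\Gamma)$. The square of the last ideal entry is $q(1-q)/(1+q)\ge cq$, and the real square differs from it by $O(q\Gamma+\Gamma^2)$. So the last entries also differ by $O(\Gamma)$, even for small $q$. By (4) and the argument for (10), the real and ideal bits of A and B differ with probability at most $C(\Gamma+L^{-c})$ at each step after the first $n_0$.

For a network of E, let $g'$ be the ideal fields and let $P_\tau$ be the probability, given $g'$, that an ideal trial has parity $\tau$. A real and an ideal trial can be coupled to agree except with probability $C|g-g'|$, the Euclidean norm being taken over the last $n_0$ steps. On average $1/P_\tau$ ideal trials are needed. Hence the accepted bits differ with probability at most $C(|g-g'|+1/L)/P_\tau$. They are used only if both partners announce $\tau$, which in the ideal block has probability $P_\tau^2$ given $g'$. The Cauchy–Schwarz inequality removes the denominator and leaves $C\sqrt{n_0}\,(\Gamma+L^{-c})$.

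Let $\Delta(t)$ be the largest mean absolute difference between any two overlaps $R$ at time $\min(t,t_1)$, over all units and all pairs of distinct networks. By (9), $\mathbb E[\Gamma;\,t<t_1]\le C(\Delta(t)+1/L)$. Inserting these estimates into (8), we obtain for block starts $t\le\theta L^2$

$$\Delta(t)\le L^{-c}+\frac{C\sqrt{n_0}\,\ell}{L^2}\sum_{\text{block starts }s<t}\Delta(s),\qquad\text{hence}\quad\Delta(t)\le L^{-c}e^{C\sqrt{\ln L}}\to0.\tag{16}$$

Thus $q$ and the overlaps of E with A follow the overlap of the partners. With probability at least $P_{AB}-o(1)$, the first stage ends by time $\theta L^2$ with all overlaps of A and E above $1-3\delta$.

For the second stage we condition on such a state. Constants are again independent of $\delta$ and $\theta$. Until $\eta$ is fixed, only those written $C_\eta$ depend on it. Put

$$d(t)=\sum_k\frac{|w_k^A-w_k^E|}{\sqrt{NQ}}+\nu,\qquad D(t)=d(t)+\sum_k|z_k^A-z_k^E|.$$

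With high probability, every epoch has two properties: each denominator in (14) is at least $cM$, and each unit of A moves at least $cM$ times. For the first, (4) shows that from any state the mean of $I$ exceeds half its stationary value after a fixed number of steps. For the second, $R\ge0$ implies that over a fixed number of steps the fields of A and B are, up to $o(1)$, independent copies given a common part. By (4) and Jensen's inequality, all $2K$ hidden bits then equal $+1$ with probability at least $5^{-K}$, and in that case all units move. Azuma's inequality gives both properties except with probability $e^{-cM}$.

Let $\alpha$ be a small constant. We stop at the first time $t_*$ at which an epoch ends without these properties, or the running sum of $D^2$ in the current epoch exceeds $\alpha M$. Define

$$X_i=\frac1M\sum_{t\in\text{epoch }i,\ t<t_*}D(t)^2\le\alpha,\qquad\xi_i=\sqrt{\mathbb EX_i}.$$

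Let $F_i$ and $W_i$ be the numbers of wrong provisional steps and of wrong revisions of epoch $i$ made before $t_*$.

A provisional step is wrong only if at least two bits were wrong, or one was wrong and another was flipped. In both cases there are $k\ne l$ with $|r_k^E|,|r_l^E|\le e_k$. The units are independent given the past, so the argument for (10) bounds the probability by $CD^2$. Therefore $\mathbb EF_i\le CM\xi_i^2$.

For the revisions, apply the Gaussian coupling to the pair $h_k,\zeta_k$. It alters $\sigma_k$ with probability $O(\nu)$, so Hölder's inequality gives, for A as well as E,

$$\mathbb E[\sigma_k\zeta_k\mid\text{past}]=2I(z_k)\frac{w_k(t)\cdot x_k(s)}{|w_k(t)|\sqrt N}+O(\nu^{9/10}).$$

The error is $o(1/L)$. By (5) and (9), $w_k(t)\cdot x_k(s)/N=u_k(s)+O(\sqrt\eta)$. By (10), $\mathbb E[\sigma_l^A\sigma_l^E\mid\text{past}]=1-O(D)$. Together with the Hölder continuity of $I$, this yields

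$$\sqrt Q\;\mathbb E[Y_k\zeta_k\mid\text{past}]=I(z_k^E)\left[u_k^A(s)-u_k^E(s)\right]+O(\sqrt\eta+\sqrt D).\tag{17}$$

So (14) equals $u_k^A(s)$, plus a bias $O(\sqrt\eta+\alpha^{1/4})$, plus a fluctuation. For small $\eta$ and $\alpha$ the bias is below $1/4$. A wrong revision then requires $|Z|\ge c\sqrt{\eta M}$, where $Z$ is the martingale part of $\sum_tY_k\zeta_k$, stopped at $t_*$.

Since $Y_k\ne0$ has probability $O(D)$ and $\zeta_k$ has bounded moments, each increment of $Z$ has conditional variance $O(\sqrt D)$. These variances add up to $V\le CMX_{i+1}^{1/4}$. The Burkholder–Rosenthal inequality [13] states that $\mathbb EZ^{16}\le C\,\mathbb EV^8+C\sum\mathbb E|\text{increment}|^{16}$, which is at most $C(M^8\,\mathbb EX_{i+1}^2+M)$. Using $X_{i+1}\le\alpha$, we find

$$\mathbb EW_i\le C_\eta M\left(\alpha\,\xi_{i+1}^2+M^{-7}\right).\tag{18}$$

Now we bound the distance by the errors. Change E's history into A's one epoch at a time, apply (6) to each change, and use (9). For $t<t_*$ in epoch $i$,

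$$d(t)\le C\Big[\sqrt\delta\,e^{-c\eta i}+\nu+\frac{\sqrt{F_{i-1}+F_i}}L+\sum_{j\le i-2}e^{-c\eta(i-j)}\frac{\sqrt{W_j}}L\Big].\tag{19}$$

Apply (4) to the maps of A and of E, with $\hat h^A$ as the reference signal, replacing both fields by it after $t_*$. This bounds $\xi_i$ by $C$ times the largest $\|d(t)1_{t<t_*}\|$ in epochs $i-1$ and $i$, apart from a transient $O(M^{-1/2})$ for $i=0$. Hence

$$\xi_i\le C(\sqrt\delta\,e^{-c\eta i}+\nu)+C\sqrt\eta\,(\xi_i+\xi_{i-1}+\xi_{i-2})+C_\eta\sqrt\alpha\sum_{j<i}e^{-c\eta(i-j)}\xi_j.\tag{20}$$

Fix first $\eta$ and then $\alpha$ so small that the coefficients of the $\xi_j$, weighted by $e^{c\eta(i-j)/2}$, sum to at most $1/2$. Induction gives

$$\xi_i\le C(\sqrt\delta\,e^{-c\eta i/2}+\nu).$$

Stopping because of the running sum requires some $X_i\ge\alpha/2$. This has probability at most $2\sum_i\xi_i^2/\alpha\le C\delta+o(1)$. The expected number of errors in the epochs beyond $i_0$ is at most $CL^2e^{-c\eta i_0}+CT\nu^2$, which vanishes for $i_0=C\ln L$. So from a time $t_2\le CL^2\ln L$ on, E makes the same steps as A and her revisions change nothing. This proves (i).

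If $t_{sync}\ge t_2$, then (7) and (11) bound the number of her wrong weights at $t_{sync}$ by $CL^6\Lambda^{-t_2}+CT\le L^C$. If $t_{sync}<t_2$, then (11) gives $KN\le L^C$ directly. This proves (ii).

For (iii), follow $\Omega$ for one weight of A and the corresponding weight of E, both making the steps of A after $t_2$. The step $u_k(t)$ depends on their input $x_{kj}(t)$ only if a field of A or B lies within $O(N^{-1/2})$ of its threshold. By the Berry–Esseen theorem this has probability $O(N^{-1/2})$, and one move increases $\Omega$ by at most a constant factor. Hence $\Omega\,\Lambda^{-n_k(t)}(1+C/\sqrt N)^{-t}$ is a supermartingale.

Since $T/\sqrt N\to0$, the two weights still differ after $\ln(NL^3)/|\ln\Lambda|$ further moves with probability $O(1/(NL))$. A union bound covers all weights. Each unit moves at a rate at least $c$, so these moves are completed by time $CL^2\ln N$. By (11), only $O(L^2\ln L)$ of them are missing at $t_{sync}$. This proves (iii).

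Whenever the partners obey (12), the probability (15) can be made arbitrarily close to one. For $\gamma>C$ the attacker then meets the 98% criterion, so $y=0$ for all $0.45\le\beta\le1$. For the standard machines with $K=2,3$ this conclusion needs no assumption on the partners. The total cost is $O(NL^3)$ operations, in place of the $\exp(yL)$ networks required in [4,7]. By (11), the delay until E has every weight is at most a fraction $O(1/\gamma)$ of $t_{sync}$. For large networks, listening is therefore as fast as mutual learning.

Finally, we note the limits of the result. It is asymptotic, the constants are not optimized, and the sizes simulated in [4] lie outside the range $N\ge L^5$. For $\beta<1$ we have not proved the premise (12), which rests on the scaling reported in [4]. At the instant $t_{sync}$ we obtain (ii), not the exact key. Protocols with queries [6] or secret inputs are not covered. The maps enter only through the regularity of $\chi$, the bound (4) and the positive mean of $I$, so the result extends to any smaller $\beta$ with these properties. Whether the exponent of the flipping attack diverges at the critical coupling remains open, but wherever these properties and (12) hold, a large flipping exponent does not prevent the attack given here.

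---

[1] I. Kanter, W. Kinzel and E. Kanter, Europhys. Lett. **57**, 141 (2002).

[2] A. Klimov, A. Mityagin and A. Shamir, in *Advances in Cryptology – ASIACRYPT 2002* (Springer), p. 288.

[3] R. Mislovaty, Y. Perchenok, I. Kanter and W. Kinzel, Phys. Rev. E **66**, 066102 (2002).

[4] R. Mislovaty, E. Klein, I. Kanter and W. Kinzel, Phys. Rev. Lett. **91**, 118701 (2003).

[5] L. N. Shacham, E. Klein, R. Mislovaty, I. Kanter and W. Kinzel, Phys. Rev. E **69**, 066137 (2004).

[6] A. Ruttor, W. Kinzel and I. Kanter, J. Stat. Mech. P01009 (2005).

[7] A. Ruttor, W. Kinzel, R. Naeh and I. Kanter, Phys. Rev. E **73**, 036121 (2006).

[8] A. Ruttor, W. Kinzel and I. Kanter, Phys. Rev. E **75**, 056104 (2007).

[9] L. F. Seoane and A. Ruttor, arXiv:1111.5792.

[10] A. Ruttor, G. Reents and W. Kinzel, J. Phys. A **37**, 8609 (2004).

[11] Tusnády's inequality; see J. Bretagnolle and P. Massart, Ann. Probab. **17**, 239 (1989).

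[12] U. M. Maurer, IEEE Trans. Inf. Theory **39**, 733 (1993).

[13] D. L. Burkholder, Ann. Probab. **1**, 19 (1973).
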